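\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Peak separation and order parameter in the point-contact spectra of URu$_2$Si$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separation $\Delta_{pp}$ of the two conductance peaks of URu$_2$Si$_2$ has been read as the order parameter, on the grounds that a molecular field splits a Kondo resonance. We derive the exact law for the onset of this splitting in the spin 1/2 Kondo model. For $T\ll T_K$ and a level splitting $h$ close to the known threshold $h_c=0.7507\,T_K$, it is $\Delta_{pp}^2=2.258\,(h^2-h_c^2)-61.8\,T^2$. The peaks therefore merge as $\Delta_{pp}=R\,(T_s^2-T^2)^{1/2}$, at a temperature $T_s$ which in general differs from the ordering temperature. The ratio $R$ is universal: 7.86 without any order, and 9.63 in a self-consistent molecular field. If the peaks survive above the transition, the order parameter is measured by a kink in $\Delta_{pp}^2$. We also treat the limit $T\gg T_K$ and the asymmetry of the peaks.
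\end{abstract}
\maketitle

The order which sets in at $T_N=17.5$ K in URu$_2$Si$_2$ has resisted identification for four decades \cite{review}. Electron spectroscopy has been one of the main tools in this search. Tunneling experiments find a Fano resonance, within which a gap develops near $T_N$ \cite{stm}. Point contacts show two asymmetric peaks. In some contacts the structure appears at $T_N$ \cite{lu}, while in others it persists well above the transition \cite{park}. What the distance between the peaks measures is thus still unsettled.

Rodrigo, Guinea, Vieira and Aliev \cite{rodrigo} proposed an answer based on the singlet level scheme of Santini and Amoretti \cite{santini}. Two U$^{4+}$ singlets give rise to a Kondo resonance, and the order parameter mixes them and acts like a magnetic field. They concluded that $\Delta_{pp}$ is proportional to the order parameter, and supported this with a fit of two Lorentzians whose separation grows as $\sqrt{T_N-T}$. Quadrupolar order was later excluded by x-ray scattering \cite{walker}. The argument, however, applies to any multipole which mixes two singlets, such as the hexadecapole of Ref.~\cite{haule}.

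To test it, one needs to know how a Kondo resonance splits. Numerical renormalization shows that a finite field is required \cite{costi}, and there are numerical and approximate results for the peak positions \cite{peaks}. The closest exact result is due to Filippone {\em et al.} \cite{filippone} (see also \cite{oguri}). They obtained the curvature of the spectrum in any field, and from its zero the threshold $h_c=0.75073\,T_K$ at $T=0$. The curvature does not tell how far apart the peaks are, or how they move with temperature. Both depend on terms of fourth order in energy, which Lesage and Saleur \cite{ls1,ls2} calculated at zero field.

Here we calculate these terms in an arbitrary field, and derive from them the law of the splitting, Eqs.~(\ref{law}) and (\ref{ratio}). We use three published results, which we do not rederive: the ground state is a Fermi liquid in any field \cite{nozieres,filippone}; the low energy effective Hamiltonian is a sum of commuting local charges \cite{blz,ls2}; and the magnetization is given by the Bethe ansatz \cite{bethe}. No new measurements are reported.

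We set $e=\hbar=k_B=1$ and $t=\pi T$. As in Ref.~\cite{rodrigo}, the two singlets are modeled by a pseudospin 1/2 with a one-channel Kondo coupling. Their energy is $-DS_z-\lambda QS_x$, where $D$ is the crystal field splitting, $Q=\langle S_x\rangle$ is the order parameter, and $\lambda$ is the intersite coupling, treated in mean field. For isotropic exchange a rotation gives the Kondo model in a field $h$, with
\begin{equation}
h^2=D^2+\lambda^2Q^2,\qquad h=\lambda\, m(h,T)\quad\text{if } Q\neq0 .
\label{mf}
\end{equation}
Here $m$ is the polarization along the field, and $T_K$ is defined by $m\simeq h/4T_K$ at $T=0$. Let $S_\sigma(\omega)$ be the elastic scattering amplitude of an electron with pseudospin $\sigma=\pm1$, and $\bar S$ its average over $\sigma$. Up to a scale and a background, a weakly coupled, unpolarized tip measures
\begin{equation}
G(V)=\frac12\int d\omega\,[-n_F'(\omega-V)]\,\bigl[1-{\rm Re}\,e^{i\alpha}\bar S(\omega)\bigr].
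\label{G}
\end{equation}
The phase $\alpha$ describes potential scattering and Fano interference \cite{fano}. We take $\alpha=0$ until we discuss the asymmetry.

We first write $S_\sigma$ as a ratio of partition functions, in the manner of Yuval and Anderson \cite{yuval}. It is convenient to allow for an exchange anisotropy about the field axis. The electron field is $\psi_\sigma\propto\exp[iq(\phi_c+\sigma\phi_s)]$, with $q=1/\sqrt2$. The rotation $\exp[i\sqrt2S_z\phi_s(0)]$ removes the bosons from the spin flip term \cite{ghm}. The spin then feels a constant transverse field and a longitudinal field $H=h+\xi$, where $\xi\propto\partial_x\phi_s(0)$ is Gaussian and
\[
\langle\xi(\tau)\xi(0)\rangle=2g\,t^2/\sin^2t\tau .
\]
The isotropic scaling limit is $g\to1$, and the Toulouse point is $g=1/2$.

Consider the equal time propagator from $-x$ to $x$, across the impurity, at unit Fermi velocity. Divided by its free value, it equals $(1-w)\sum_{n\ge0}S_\sigma(i\omega_n)w^n$, with $w=e^{-4tx}$ and $\omega_n=(2n+1)t$. The rotation multiplies it by $e^{\pm2\pi iS_z}=-1$. Since the bath is Gaussian, the two vertex operators only shift $\xi$, by $\gamma tP(\tau)$, where $\gamma=2i\sigma\sqrt g$ and
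\[
P(\tau)={\rm Re}\coth t(x+i\tau)=\sum_k w^{|k|/2}e^{2ikt\tau}.
\]
If $Z[h(\tau)]$ is the partition function in a time dependent field, it follows that
\begin{equation}
(1-w)\sum_{n\ge0}S_\sigma(i\omega_n)\,w^n=-\frac{Z[h+\gamma tP]}{Z[h]}\equiv-e^{L}.
\label{ZZ}
\end{equation}
We take $\sigma=1$. For real $w$, the other sign gives the complex conjugate.

To evaluate Eq.~(\ref{ZZ}) we treat $x$ as the time direction. Then $\xi=it\sqrt{8g}\sum_{k\ne0}a_ke^{-2ikt\tau}$, with $[a_k,a_l]=k\delta_{k+l,0}$, and the impurity is an operator $e^{-K}$. The denominator of Eq.~(\ref{ZZ}) is its vacuum expectation value. The numerator is its expectation value in the coherent state $a_k=qw^{k/2}$ ($k>0$), with an added zero mode $a_0=q$. In a Fermi liquid $K$ has a gradient expansion with temperature independent coefficients,
\begin{equation}
K=\int_0^{1/T}d\tau\,:\!E(H)+B(H)\dot H^2+\dots\!:\,,
\label{K}
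\end{equation}
where the normal ordering refers to $T=0$. Letting $T\to0$ identifies $E(h)$ with the ground state energy, so that $m=-E'$ at $T=0$. The omitted terms have at least three derivatives and first contribute to $L$ at order $T^5$.

The function $B$ is fixed by integrability. Let $j=H/\sqrt{2g}$, so that $j(\tau)j(0)\sim\tau^{-2}$. The operator $K$ commutes with the integral of the square of the stress tensor $j^2/2+(1-g)\partial_\tau j/\sqrt{2g}$ \cite{blz,ls2}. By Wick's theorem this charge is proportional to
\[
\int d\tau:\!j^4-\kappa\,(\partial_\tau j)^2\!:\,,\qquad \kappa=6-2g-2/g .
\]
We expand the commutator in derivatives, as is done for the quantum KdV hierarchy \cite{buryak}. Write the density in Eq.~(\ref{K}) as $f(j)+f_2(j)(\partial_\tau j)^2$. The term with one derivative is a total derivative. The terms with three derivatives are, after integration by parts,
\[
-(\kappa f'''+24jf_2)(\partial_\tau j)^3
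\qquad\text{and}\qquad
j^2\partial_\tau^3f''\simeq(f'''-jf'''')(\partial_\tau j)^3,
\]
from single and double contractions respectively. Their sum must vanish, and therefore
\begin{equation}
B=-\frac g{12}\Bigl(E''''+\nu\,\frac{E'''}h\Bigr),\qquad \nu=\kappa-1=\frac{(2g-1)(2-g)}g .
\label{B}
\end{equation}

All coefficients can now be expressed through the zero temperature magnetization. We define
\[
y=\frac h{2\sqrt g},\quad \theta=2\pi\sqrt g\,m,\quad \theta_k=\frac{d^k\theta}{dy^k},\quad
b=\theta_3+\frac{\nu\theta_2}y,\quad b_1=\frac{db}{dy},\quad c=5\theta_3+2b ,
\]
so that $\pi\gamma^rE^{(r)}=-i^r\theta_{r-1}$ and $\pi\gamma^2B=-b/48$. Reordering Eq.~(\ref{K}) with respect to the modes $a_k$ produces the contractions $\langle\xi^2\rangle=2gt^2/3$ and $\langle\dot\xi^2\rangle=-4gt^4/15$. They replace $\theta$ by its finite temperature value,
\begin{equation}
\tilde\theta=\theta+\frac{t^2}{12}\theta_2+t^4\Bigl(\frac{\theta_4}{288}+\frac{b_1}{720}\Bigr).
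\label{thermal}
\end{equation}

Let $X=(1+w)/(1-w)$, $z=tX$ and $Y=z^2-t^2$. The average of $P^r$ over $\tau$ is the Legendre polynomial of degree $r-1$ in $X$. The averages of $\dot P^2$ and $P\dot P^2$ are $2zY/t$ and $Y(5z^2-t^2)/2t^2$. Hence the mean of $K$ in the coherent state, minus its vacuum value, is $k_0+\dots+k_4$, with
\begin{align*}
k_0&=-i\tilde\theta,\qquad k_1=\tfrac12\tilde\theta_1z,\qquad k_2=\tfrac i{12}\tilde\theta_2(3z^2-t^2),\\
k_3&=-\tfrac1{48}\theta_3z(5z^2-3t^2)-\tfrac1{24}\,b\,zY,\\
k_4&=-\tfrac i{960}\theta_4(35z^4-30z^2t^2+3t^4)-\tfrac i{96}\,b_1Y(5z^2-t^2).
\end{align*}
At fixed $w$, the term $k_r$ starts at order $T^r$.

Next we need the higher cumulants of $K$. The operator which gives $k_1$ is $2t\tilde\theta_1(N+q^2/2)$, where $N=\sum_{k>0}a_{-k}a_k$. Since $N$ commutes with $K$, inserting it in a cumulant amounts to applying $w\partial_w$. Each insertion of this operator therefore acts as ${\cal D}=\tilde\theta_1Y\partial_z$. The only other cumulant which contributes at order $T^4$ is the variance of the cubic term. The Fourier coefficients of $P^2$ are $w^{k/2}(k+X)$, so the variance of $\sum_{k+l+n=0}:\!a_ka_la_n\!:$, zero mode included, is
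\[
9q^4\sum_{k>0}k(k+X)^2w^k+18q^2\sum_{k,l>0}kl\,w^{k+l}=\tfrac9{32}(X^2-1)(11X^2-3).
\]
The square of the coefficient of this operator in $K$ is $-2\theta_2^2t^4/9$. Collecting terms,
\begin{equation}
L=-k_0-\Bigl(1-\frac{\cal D}2+\frac{{\cal D}^2}6-\frac{{\cal D}^3}{24}\Bigr)k_1
-\Bigl(1-{\cal D}+\frac{{\cal D}^2}2\Bigr)k_2-(1-{\cal D})k_3-k_4
-\frac{\theta_2^2}{32}Y(11z^2-3t^2)+O(T^5).
\end{equation}
Using Eq.~(\ref{thermal}) and exponentiating, we obtain
\begin{equation}
e^L=e^{i\theta}\Bigl[1-\tfrac12\theta_1z+e_2\bigl(z^2-\tfrac23t^2\bigr)+e_3z^3+p_3zt^2+e_4z^4+p_4z^2t^2+s_4t^4+O(T^5)\Bigr],
\label{exp}
\end{equation}
where
\begin{align*}
e_2&=\tfrac38\theta_1^2-\tfrac i4\theta_2,\\
e_3&=-\tfrac5{16}\theta_1^3+\tfrac{5i}8\theta_1\theta_2+\tfrac1{48}c,\qquad
p_3=\tfrac7{24}\theta_1^3-\tfrac{7i}{12}\theta_1\theta_2-\tfrac1{48}c,\\
e_4&=\tfrac{35}{128}\theta_1^4-\tfrac7{96}\theta_1c-\tfrac38\theta_2^2
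+i\bigl[-\tfrac{35}{32}\theta_1^2\theta_2+\tfrac1{192}(7\theta_4+10b_1)\bigr],\\
p_4&=-\tfrac{11}{32}\theta_1^4+\tfrac3{32}\theta_1c+\tfrac{23}{48}\theta_2^2
+i\bigl[\tfrac{11}8\theta_1^2\theta_2-\tfrac1{96}(5\theta_4+6b_1)\bigr],\\
s_4&=\tfrac7{96}\theta_1^4-\tfrac1{48}\theta_1c-\tfrac{31}{288}\theta_2^2
+i\bigl[-\tfrac7{24}\theta_1^2\theta_2+\tfrac{13}{960}\theta_4+\tfrac{17}{1440}b_1\bigr].
\end{align*}

It remains to return to real frequencies. Multiplying $S_\sigma(i\omega_n)$ by $\omega_n$ acts on Eq.~(\ref{ZZ}) as $z+Y\partial_z$. Each power of $z$ thus corresponds to a polynomial in $\omega_n$, which we continue by $i\omega_n\to\omega$:
\[
z\to-i\omega,\quad z^2\to\frac{t^2-\omega^2}2,\quad z^3\to\frac{i(\omega^3-5\omega t^2)}6,\quad
z^4\to\frac{\omega^4-14\omega^2t^2+9t^4}{24}.
\]
Applied to the real part of Eq.~(\ref{exp}), these rules give $-\bar S(\omega)$. The second and fourth moments of $-n_F'$ are $t^2/3$ and $7t^4/15$, so Eq.~(\ref{G}) becomes
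\begin{equation}
G(V)-G(0)=-\tfrac14\bigl[C_2+(C_4+\tilde C_4)\,t^2\bigr]V^2+\tfrac1{48}C_4V^4 ,
\label{quartic}
\end{equation}
up to terms of sixth order in $V$ and $T$. Here $C_2$, $C_4$ and $\tilde C_4$ are the real parts of $e^{i\theta}e_2$, $e^{i\theta}e_4$ and $e^{i\theta}p_4$. This expression holds in any field and for any anisotropy $0<g\le1$.

Three limits provide checks. First, $C_2=(3\theta_1^2\cos\theta+2\theta_2\sin\theta)/8$ vanishes at the threshold of Ref.~\cite{filippone}. Second, the same steps with $q=1$ and $\nu=0$ describe a free fermion. They give a pure phase, independent of $T$, through fourth order, as they must. Third, for $h=0$ and $g=1$ the quartic term of $-\bar S$ is
\[
\theta_1^4\Bigl[\frac{35\omega^4+38\omega^2t^2+11t^4}{3072}+r\,\frac{7\omega^4+10\omega^2t^2+3t^4}{256}\Bigr],
\qquad r=-\frac{\theta_3}{\theta_1^3}=\frac{3\sqrt3}{2\pi}.
\]
Both polynomials are those of Ref.~\cite{ls1}. (The preprint of that work has $r=1/2\pi$. The extra factor $3\sqrt3$ follows from Eq.~(\ref{BA}) below, and also from the limit $g\to1$ of Eq.~(3.9) of Ref.~\cite{ls2}.)

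We now apply Eq.~(\ref{quartic}) near the threshold. For isotropic exchange the Bethe ansatz gives \cite{bethe}
\begin{equation}
\theta=\sqrt\pi\sum_{n\ge0}\frac{(-1)^n}{n!}\bigl(n+\tfrac12\bigr)^{n-1/2}u^{n+1/2},\qquad u=\frac{\pi h^2}{8T_K^2}<\frac1e .
\label{BA}
\end{equation}
The threshold lies at $u=0.22132$, inside the radius of convergence. The series converges much faster in the variable $W$ defined by $u=We^W$, which equals $0.18411$ there. The coefficient of $\sqrt\pi\,W^{k+1/2}$ is $\sum_{n\le k}(-1)^n(n+\frac12)^{k-1/2}/[n!(k-n)!]$. For comparison we also consider the Toulouse point. There $\theta=\sqrt2\arctan(h/\Gamma)$, with $\Gamma$ the resonance width, and $C_2$ vanishes at $h=0.780\,\Gamma$. In units in which $y=1$ at the threshold, the values are
\begin{center}
\begin{tabular}{c|ccccc|ccc}
$g$&$\theta$&$\theta_1$&$\theta_2$&$\theta_3$&$\theta_4$&$dC_2/dy$&$C_4$&$\tilde C_4$\\ \hline
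1&1.0103&0.7537&$-0.5349$&0.2573&0.6028&$-0.2958$&$-0.3931$&0.4957\\
1/2&0.9368&0.6858&$-0.5188$&0.2661&0.5735&$-0.2546$&$-0.3351$&0.4256
\end{tabular}
\end{center}

Since $C_4<0$, two maxima emerge continuously from zero bias. They lie at $V^2=6[C_2+(C_4+\tilde C_4)t^2]/C_4$. Expanding $C_2$ about its zero, we find for $g=1$ our main result,
\begin{equation}
\Delta_{pp}^2=2.258\,(h^2-h_c^2)-61.8\,T^2 .
\label{law}
\end{equation}
The corrections are of second order in $h/h_c-1$ and $(T/T_K)^2$. The central peak is unsplit when the right-hand side is negative. The threshold therefore moves with temperature as $h_c(T)^2=h_c^2+27.4\,T^2$. At $T=0$ it is reached when the polarization is $m=0.1608$, about a third of saturation.

The temperature dependence of $\Delta_{pp}$ follows from Eq.~(\ref{mf}). Without order, $h=D$ is constant. With order, $\tilde\theta/y$ is constant. In the units of the table, Eq.~(\ref{thermal}) then gives
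\[
y(T)-y(0)=-\frac{\theta_2\,t^2}{12(\theta_1-\theta)},
\]
which for $g=1$ means $h^2(T)=h^2(0)-13.72\,T^2$. In both cases, if the peaks merge at a temperature $T_s\ll T_K$,
\begin{equation}
\Delta_{pp}=R\,\sqrt{T_s^2-T^2},\qquad
R=\begin{cases}7.86&\text{for a fixed splitting,}\\ 9.63&\text{for a self-consistent molecular field.}\end{cases}
\label{ratio}
\end{equation}
The second value applies when $T_s\le T_N$. Neither depends on $T_K$, $D$ or $\lambda$. At the Toulouse point, with the field along the anisotropy axis, they become 8.00 and 9.75, so they change little with this anisotropy.

Part of $R$ is ordinary thermal smearing. A temperature independent spectrum $A_2\omega^2+A_4\omega^4$ gives $G=(A_2+2A_4t^2)V^2+A_4V^4$ plus a constant, and hence $R=2\pi$. Of the total $R^2=92.8$ in the ordered state, 39.5 comes from smearing, 22.3 from the temperature dependence of the Kondo scattering, and only 31.0 from the order parameter.

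The opposite limit, $\ell=\ln(T/T_K)\gg1$, can be treated with the perturbative spectrum of Appelbaum \cite{appelbaum}. For $h\ll T$, the frequency dependent part of $1-{\rm Re}\,\bar S$ is proportional to
\[
-\frac3{2\ell}\,{\rm Re}\,\Psi\Bigl(\frac12+\frac{i\omega}{2t}\Bigr)-\frac{h^2}{8T^2}\,{\rm sech}^2\frac\omega{2T},
\]
where $\Psi$ is the digamma function. Let $v=V/2t$. Apart from constants, the thermal average turns ${\rm Re}\,\Psi$ into $3\zeta(3)v^2-5\zeta(5)v^4$, and ${\rm sech}^2$ into $-4\pi^2v^2/15+4\pi^4v^4/63$. Thus
\[
G(V)-G(0)\propto\Bigl[\frac{\pi^2h^2}{30T^2}-\frac{9\zeta(3)}{2\ell}\Bigr]v^2+\Bigl[\frac{15\zeta(5)}{2\ell}-\frac{\pi^4h^2}{126T^2}\Bigr]v^4 .
\]
The first bracket vanishes at $h_c(T)^2=135\zeta(3)T^2/\pi^2\ell$, where the second equals $-4.93/\ell$. The onset is again continuous, with $\Delta_{pp}^2=86.6\,T^2[h^2/h_c(T)^2-1]$ to leading order in $1/\ell$. For a fixed splitting, Eq.~(\ref{ratio}) then holds close to $T_s$ with $R=9.30$. This differs by less than 20\% from the low temperature value.

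We can now return to the interpretation of the experiments. Equations (\ref{mf}) and (\ref{law}) give the relation between the peaks and the order parameter,
\begin{equation}
\Delta_{pp}^2=2.258\,\bigl[\lambda^2Q^2+D^2-h_c(T)^2\bigr].
\label{Q}
\end{equation}
The proportionality proposed in Ref.~\cite{rodrigo} requires the coincidence $D=h_c(T_N)$. Even then, two thirds of $\Delta_{pp}^2$ come from the motion of the threshold. If $D$ is smaller, the resonance stays unsplit until $Q$ reaches a finite value, and $T_s<T_N$. If $D$ is larger, the peaks persist above $T_N$, and they still merge with a square root law, although $Q=0$ there. A fit to a square root is therefore no evidence for an order parameter. In this last case, however, $Q$ can be extracted. The slope of $\Delta_{pp}^2$ against $T^2$ changes at $T_N$ by the universal factor 1.50, and the excess over the line extrapolated from above $T_N$ is $2.258\,\lambda^2Q^2$.

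The peaks of Ref.~\cite{rodrigo} extrapolate to a separation of 14 meV at $T=0$ and merge at 22 K, so that $\Delta_{pp}(0)/T_s\simeq7.4$. This is twice the BCS ratio, but it is close to the value in Eq.~(\ref{ratio}) for a fixed splitting. Within the present model, a merging temperature above 17.5 K also needs no shift of $T_N$ by the pressure of the tip. The comparison is only indicative. With $T_K\sim60$ K the data lie between our two controlled limits, and we have not solved that range. The model also leaves out lattice coherence and a second screening channel.

The last point concerns the asymmetry, which Ref.~\cite{rodrigo} attributed to a common downward shift of the two singlets, caused by a third one. Such a shift only adds a constant to the Kondo Hamiltonian, and cannot move the resonance. An asymmetry does arise from the phase $\alpha$. For small $\alpha$, Eqs.~(\ref{G}) and (\ref{exp}) add the term $-\frac14\alpha\,\theta_1\cos\theta\,V$ to the conductance. At $T=0$, with $\epsilon=h/h_c-1$ and $V$ in units of $h_c/2$,
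\[
G(V)-G(0)=-0.1002\,\alpha V+0.07396\,\epsilon V^2-0.008190\,V^4 .
\]
The discriminant of the cubic $G'(V)$ shows that a second maximum exists for $\epsilon>0.88\,|\alpha|^{2/3}$. It appears at a finite distance, $1.30\,|\alpha|^{1/3}T_K$, from the first. For $|\alpha|^{2/3}\ll\epsilon\ll1$ the two heights differ by $0.267\,|\alpha|\,\Delta_{pp}/T_K$. A temperature independent phase thus produces a height difference which grows with the splitting.

In summary, we have extended the exact low energy theory of the Kondo resonance in a field from second to fourth order, and used it to find how the resonance splits. At low temperatures the squared peak separation is linear in the squared order parameter, with a universal slope and a temperature dependent offset. The peaks merge with a square root law whether or not the system orders, and the order is revealed by the change of $R$ from 7.86 to 9.63. These numbers contain no adjustable parameter. The first can also be tested on a single Kondo impurity in a fixed magnetic field.

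\end{document}
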